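\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amstext}

\renewcommand{\phi}{\varphi}

\title{\sffamily\bfseries\Large An Elementary Proof of the\\
Axler--\v{C}u\v{c}kovi\'{c}--Rao Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\small
\textit{Abstract}. Axler, \v{C}u\v{c}kovi\'{c}, and Rao proved that on the
Bergman space of a bounded plane domain, a Toeplitz operator commuting with a
nonconstant analytic Toeplitz operator must have an analytic symbol. We give a
short proof that needs no uniform approximation theorem.
\end{quote}

Throughout, $\Omega$ is a bounded connected open subset of the complex plane
and $dA$ is Lebesgue area measure. The analytic functions in $L^2(\Omega,dA)$
form a closed subspace $L_a^2(\Omega)$, the Bergman space, and we write $P$ for
the orthogonal projection onto it. Each symbol $\phi\in L^\infty(\Omega,dA)$
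determines a Toeplitz operator
\[
T_\phi f=P(\phi f),\qquad f\in L_a^2(\Omega).
\]
When $\phi$ is analytic, $T_\phi f=\phi f$, and $T_\phi$ is also said to be
analytic.

Brown and Halmos \cite{BH} found all the commuting pairs of Toeplitz operators
on the Hardy space. The Bergman space problem is harder, but it has a complete
answer when one symbol $\phi$ is analytic and nonconstant.
\v{C}u\v{c}kovi\'{c} \cite{Cuc} treated $\phi=z^n$ on the disk, and Axler,
\v{C}u\v{c}kovi\'{c}, and Rao \cite{ACR} proved the general theorem stated
below. The earlier proofs of that theorem known to us all depend on finding
many continuous functions in $H^\infty(\Omega)[\bar\phi]$, the uniformly closed
algebra generated by $\bar\phi$ together with the bounded analytic functions:

\begin{itemize}
\item
The original proof quotes the inclusion
$C(\bar\Omega)\subset H^\infty(\Omega)[\bar\phi]$, which was obtained from
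$L^\infty$ estimates for the $\bar\partial$ equation (C.~Bishop \cite{CBis}).

\item
That inclusion has a simpler proof by uniform algebra methods
(Izzo \cite{Izz}).

\item
It is enough to approximate the continuous functions that vanish on
$\partial\Omega$. This can be done by solving a $\bar\partial$ problem for each
level set of $\phi$ and patching the solutions with a partition of unity and
the Stone--Weierstrass theorem (\c{S}ahuto\u{g}lu and Tikaradze \cite{ST}).

\item
Both approximation results follow by passing to the maximal ideal space,
applying the antisymmetric decomposition, and using the connectedness of the
maximal antisymmetric sets there (Clos and Izzo \cite{CI}).
\end{itemize}

The proof in this note avoids uniform approximation altogether. We test the
commutation relation against one explicit family of analytic functions. The
binomial theorem and dominated convergence then show that the Cauchy transform
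of $\overline{\psi-P\psi}$ vanishes on $\Omega$, where $\psi$ is the other
symbol. As in \cite{ACR}, nothing is assumed about $\partial\Omega$ or about
the boundary behavior of the symbols.

\bigskip

\noindent
\textbf{Theorem} (Axler, \v{C}u\v{c}kovi\'{c}, and Rao)\textbf{:}
\textsl{Let $\phi,\psi\in L^\infty(\Omega,dA)$, with $\phi$ analytic and
nonconstant. If $T_\phi T_\psi=T_\psi T_\phi$, then $\psi$ agrees almost
everywhere with an analytic function.}

\bigskip

Besides basic integration theory and function theory, we use only the
Cauchy--Pompeiu formula (see \cite[Lemma 20.3]{Rud}):

\begin{itemize}
\item
If $w$ is continuously differentiable with compact support in $\Omega$, and
$\bar\partial=\frac12(\partial_x+i\partial_y)$, then
\[
w(z)=\frac1\pi\int_\Omega\frac{\bar\partial w(a)}{z-a}\,dA(a)
\qquad(z\in\Omega).
\]
\end{itemize}

Two ideas in the proof are borrowed. The opening step, applying the commutation
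relation to the constant function $1$, is from \cite{ACR}. The way we make a
Cauchy transform vanish is adapted from E.~Bishop's proof of the peak point
criterion for rational approximation \cite{EBis}, with the function $1-|g|^2$
below in the role of the peak function. Wermer \cite{Wer} used a related
dominated approximation of the Cauchy kernel. Our contribution is the
observation that this classical device applies directly to the commutation
relation, and that it is needed only at points inside $\Omega$.

\medskip

\textsc{Proof of Theorem:}
After multiplying $\phi$ by a positive constant, we may assume that
$|\phi|\le\frac12$. Put $u=\psi-P\psi$; we must show that $u=0$. The function
$u$ is integrable because $\Omega$ has finite area, and it is locally bounded
because $\psi$ is bounded and $P\psi$ is analytic.

Fix $a\in\Omega$ and set $g=\phi-\phi(a)$. Let $n\ge1$. Since $T_\psi$ commutes
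with $T_g$,
\[
P(g^n\psi)=T_\psi T_g^{\,n}1=T_g^{\,n}T_\psi1=g^nP\psi .
\]
Therefore $g^nu=g^n\psi-P(g^n\psi)$ is orthogonal to $L_a^2(\Omega)$. In
particular it is orthogonal to $g^n/(z-a)$, which is bounded and analytic
because $g(a)=0$. That is,
\begin{equation}\label{moments}
\int_\Omega|g(z)|^{2n}\,\frac{\overline{u(z)}}{z-a}\,dA(z)=0
\qquad(n=1,2,\dots).
\end{equation}

The function $\bar u/(z-a)$ is integrable, since $u$ is integrable and is
bounded near $a$. By the binomial theorem and (\ref{moments}),
\[
\int_\Omega\frac{\overline{u(z)}}{z-a}\,dA(z)
=\int_\Omega\bigl(1-|g(z)|^2\bigr)^N\,\frac{\overline{u(z)}}{z-a}\,dA(z)
\]
for every positive integer $N$. We have $0\le1-|g|^2<1$ except at the zeros of
$g$, which form a countable set because $\phi$ is nonconstant. Letting
$N\to\infty$, we conclude by dominated convergence that
\begin{equation}\label{cauchy}
\int_\Omega\frac{\overline{u(z)}}{z-a}\,dA(z)=0
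\qquad\text{for every }a\in\Omega.
\end{equation}

It remains to recall why (\ref{cauchy}) forces $u=0$. For $w\in C_c^1(\Omega)$,
the Cauchy--Pompeiu formula gives
\[
\int_\Omega w\bar u\,dA
=\frac1\pi\int_\Omega\bar\partial w(a)
\int_\Omega\frac{\overline{u(z)}}{z-a}\,dA(z)\,dA(a)=0.
\]
Here Fubini's theorem applies because $\bar\partial w$ is bounded, $u$ is
integrable, and
$\int_\Omega|z-a|^{-1}\,dA(a)\le2\pi\operatorname{diam}\Omega$ for all
$z\in\Omega$. So $u$ is orthogonal to the dense subspace $C_c^1(\Omega)$ of
$L^2(\Omega,dA)$. Hence $\psi=P\psi$ almost everywhere, which proves the
theorem.

\section*{Open Problems}

The questions below concern the reach of this method. Each corresponds to a
problem posed in \cite{ACR}.

\begin{itemize}
\item
Can the argument be adapted when $T_\psi$ is replaced by an operator $S$ in the
closed algebra generated by all Toeplitz operators? The obstacle is that $S$
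has no symbol from which to form $u$. Tikaradze \cite{Tik} showed by other
means that if such an $S$ commutes with $T_\phi$, then $S$ is an analytic
Toeplitz operator, provided that $\partial\Omega$ is smooth and $\phi$ is
nonconstant and analytic on a neighborhood of $\bar\Omega$.

\item
Is there a substitute for (\ref{moments}) when $\phi$ is only harmonic? Our
derivation uses the analyticity of $\phi$ both in computing $T_g^{\,n}$ and in
choosing the test function. For progress on harmonic symbols on the disk, see
Le and Tikaradze \cite{LT}.

\item
Versions of the theorem on certain domains in $\mathbf{C}^n$ are proved in
\cite{ST} and \cite{CI}. Do they have proofs as elementary as the one above?
\end{itemize}

\end{document}
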